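\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{keylemma}{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\KK}{KK}
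\DeclareMathOperator{\Kth}{K}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\inte}{int}

\begin{document}
\sloppy
\title{A KK-theoretic factorization of deformed Dirac operators for proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loizides, Rodsphon and Song factored the index class of Braverman's deformed Dirac operator as a KK-product, for a compact group acting on a complete manifold. We prove such a factorization for every Lie group acting properly. The manifold may be incomplete, and the perturbation may be a matrix-valued potential built from Clifford multiplication along the orbits. Braverman's admissibility condition is replaced by a one-sided pointwise condition that contains no derivative of the rescaling function; on a family of surfaces of revolution this condition is also necessary. We deduce excision, cobordism invariance and a topological formula for the Hochs--Song index. We also realize the index of every transversally elliptic operator on a closed manifold as the $L^2$-index of a deformed Dirac operator.
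\end{abstract}

\maketitle

\section*{Introduction}

This article is about Dirac operators on non-compact manifolds that acquire an index after a perturbation of order zero. One expects such an index to be a Kasparov product of two classes, one given by the perturbation and one by the Dirac operator. The model is a Callias-type operator $\D+\Phi$, where the potential $\Phi$ graded commutes with Clifford multiplication and the product is taken over $C_0(M)$ \cite{Bunke,KucCallias}.

Braverman \cite{Br02} studied a different perturbation. Let a compact Lie group $G$ act isometrically on a complete manifold $M$, and let $\nu\colon M\to\g$ be an equivariant map whose vector field $\bm\nu$ has length one outside a compact set. The deformed Dirac operator $\D+\ii f\cc(\bm\nu)$ has an index in $\KK(C^*(G),\bC)$ if the invariant function $f\ge0$ is \emph{admissible}, which means that
\begin{equation}\label{eq:admissible}
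\frac{f^2}{|df|+f\big(|\nabla\bm\nu|+|\nu|+|\pair{\mu^E}{\nu}|\big)+1}\longrightarrow\infty\quad\text{at infinity.}
\end{equation}
Here $\mu^E$ is the moment of the Clifford connection. Loizides, Rodsphon and Song \cite[Theorem 2.5]{LRS} proved that this index is the product of a class defined by $\nu$ and a transverse Dirac class $[\D_{M,\Gamma}]$. The product is taken over $G\ltimes\Cl_\Gamma(M)$, where $\Cl_\Gamma(M)$ is the orbital Clifford algebra of Kasparov \cite{Ka16}. Kasparov later treated these operators in \cite[Section 12.2]{Ka22}, again for compact groups.

For proper actions of non-compact groups, an index on invariant sections was defined in \cite{Br15,HM}. For almost connected $G$ with maximal compact subgroup $K$, Hochs and Song \cite{HS1} constructed an equivariant index in $\KK(G\ltimes C_0(G/K),\bC)$. In \cite{HS2} they identified it with the $L^2$-index of an operator on a slice, and they obtained cobordism invariance under the additional assumption that $\nu$ maps the slice into the Lie algebra of $K$. To our knowledge, no KK-product factorization has been established for non-compact groups.

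We prove one for every Lie group $G$ acting properly and isometrically on $M$. Fix an equivariant map $p\colon M\to Y$ to a proper $G$-manifold. Let $\Phi$ be an \emph{orbital potential}: an odd, self-adjoint, invariant matrix with entries in the Clifford algebra of the orbits, such that $|\Phi|\le1$ and $p$ is proper on the support of $1-\Phi^2$. For an invariant Dirac-type operator $\T$ one can write
\[
\tfrac12(\T\Phi+\Phi\T)=\LL_\Xi+\Theta,
\]
where $\LL_\Xi$ is a combination of Lie derivatives with coefficients $\Xi$, and $\Theta$ has order zero. Suppose that
\begin{equation}\label{eq:introtame}
\frac{\text{lowest eigenvalue of }\frac12(\Theta+\Theta^*)}{1+|\Xi|+|dp|^2}\longrightarrow+\infty
\end{equation}
at infinity over each compact subset of $Y$. If $M$ is incomplete, one more lower bound on the numerator is required (Definition \ref{def:tamed}). Our main result, Theorem \ref{thm:main}, is that $\T$ then defines a K-homology class, and that
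\[
[\T]=j^G[\Phi]\hot_{G\ltimes\Cl_\Gamma(M)}[\D_{M,\Gamma}]\in\KK(G\ltimes C_0(Y),\bC).
\]
The hypotheses hold for $\T=\D+f\Phi$ whenever $f$ exceeds a fixed function pointwise.

Taking $G$ compact, $Y$ a point and $\Phi=\ii\cc(\bm\nu)$ recovers the theorem of \cite{LRS}. The result is stronger already in that case. The term $|df|$ in \eqref{eq:admissible} disappears, the terms of order zero are counted with their sign, and the metric need not be complete. On a family of surfaces of revolution, the factorization holds if and only if \eqref{eq:introtame} does. We make no claim of optimality for the term $|dp|^2$. Taking $Y=G/K$ gives a factorization of the Hochs--Song index, with no assumption on the values of $\nu$ on a slice.

The argument of \cite{LRS} estimates $\T^2$ on each isotypic component of $L^2$. For a non-compact group this decomposition is not available, and the commutators of $\T$ with smooth elements of $G\ltimes C_0(Y)$ may be unbounded. We work instead with the quadratic form $\re\pair{\T u}{\Phi u}$. This is the form in the positivity condition of Kucerovsky \cite{Kuc} and in its refinements \cite{KvS,LM,vdD}; here it also controls the domain, the resolvent and the commutators. To estimate it we split $\LL_\Xi$ along a slice of $Y$. The component along the compact stabilizer is controlled by a suitable dense family of convolution kernels. The coefficients of the other component are automatically bounded by $|dp|$.

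The article is arranged as follows.

$\bullet$ \emph{Section \ref{sec:1}} sets up the transverse Dirac class for proper actions on possibly incomplete manifolds.

$\bullet$ \emph{Section \ref{sec:2}} proves the key estimate and the factorization, and examines the sharpness of the hypothesis.

$\bullet$ \emph{Section \ref{sec:3}} derives excision and cobordism invariance.

$\bullet$ \emph{Section \ref{sec:4}} extends Braverman's index theorem to non-compact groups and orbital potentials. It also shows, conversely, that every transversally elliptic index on a closed manifold is the index of an operator $\D+f\Phi$.

$\bullet$ \emph{The appendices} contain the proofs of two lemmas on bounded transforms.

\medskip
\textbf{Notation.} Throughout, $G$ is a second countable Lie group with Lie algebra $\g$ and left Haar measure $dg$. It acts properly and isometrically on a Riemannian manifold $M$. An invariant set is \emph{cocompact} if its image in $M/G$ is compact. We write $\ii=\sqrt{-1}$, identify $T^*M$ with $TM$, and use the convention $\cc(v)^2=-|v|^2$. Commutators and the tensor product $\hot$ are graded, crossed products are full, and $j^G$ is the descent map. The sign $\sim$ denotes equality modulo compact operators. For a self-adjoint operator $\T$ we put $F(\T)=\T(1+\T^2)^{-1/2}$.

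\section{Transverse K-homology class for proper actions}\label{sec:1}

The class recalled in this section comes from \cite[Lemma 8.8]{Ka16} and \cite[Section 1]{LRS}, where it is noted that the construction applies to proper actions. We base it on a comparison principle that will be used repeatedly. The use of arbitrary self-adjoint extensions follows \cite{BDT}.

\subsection{Orbital operators and the orbital Clifford algebra}
For $\beta\in\g$ let $\rho(\beta)$ be the vector field $m\mapsto\frac{d}{dt}|_{t=0}\,e^{-t\beta}m$. On sections of an equivariant Hermitian vector bundle, put
\[
\LL_\beta s=\tfrac{d}{dt}\big|_{t=0}\,e^{t\beta}\cdot s,\qquad \CC_hs=\int_Gh(g)\,g\cdot s\,dg\quad(h\in C_c^\infty(G)).
\]
Then $[\LL_\beta,\phi]=\rho(\beta)\phi$ for a function $\phi$. If $\beta^R$ is the right-invariant vector field on $G$ generated by $\beta$, a change of variables gives
\begin{equation}\label{eq:conv}
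\LL_\beta\CC_h=-\CC_{\beta^Rh}.
\end{equation}

An \emph{orbital operator} between equivariant bundles $E_0$ and $E_1$ is a differential operator
\[
\LL_\Xi+\Theta,\qquad \LL_\Xi=\textstyle\sum_j\Xi_j\LL_{\beta_j},
\]
where $\Xi=\sum_j\beta_j\otimes\Xi_j$ is a smooth section of $\g\otimes\Hom(E_0,E_1)$ and $\Theta$ is a smooth bundle map. By a partition of unity, being orbital is a local property. If an orbital operator is invariant, then $\Xi$ and $\Theta$ can be chosen invariant: multiply them by a cutoff function for the proper action and integrate over $G$.

\begin{definition}
Let $W$ be a $\bZ_2$-graded equivariant Hermitian vector bundle. A section of $\End(W)\hot\Cliff(TM)$ is \emph{orbital} if it is locally a finite sum of terms $\psi\hot\rho(\beta_1)\cdots\rho(\beta_k)$, with $k\ge0$, $\beta_j\in\g$ and $\psi$ a smooth section of $\End(W)$. For $W=\bC$, the uniform closure of the compactly supported orbital sections is Kasparov's \emph{orbital Clifford algebra} $\Cl_\Gamma(M)$.
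\end{definition}

Fix a $\bZ_2$-graded equivariant Hermitian Clifford module bundle $E$. Then $W\hot E$ is one as well. A \emph{Dirac-type operator} on such a bundle is an invariant, odd, formally self-adjoint first-order differential operator $\T$ with $[\T,\phi]=\cc(d\phi)$ for all smooth functions $\phi$.

\begin{lemma}\label{lem:orbital}
If $\T$ is a Dirac-type operator on $W\hot E$ and $\alpha$ is an orbital section, then $[\T,\alpha]$ is an orbital operator.
\end{lemma}

\begin{proof}
Take $\alpha=\psi\hot\rho(\beta_1)\cdots\rho(\beta_k)$. The Clifford relations give
\[
[[\T,\alpha],\phi]=[\cc(d\phi),\alpha]=\textstyle\sum_j(\rho(\beta_j)\phi)\,\Xi_j,
\]
with bundle maps $\Xi_j$ independent of $\phi$. Hence $[\T,\alpha]-\sum_j\Xi_j\LL_{\beta_j}$ has order zero.
\end{proof}

\subsection{A comparison principle, and the transverse Dirac class}
Let $\T_{\min}$ be the closure of a Dirac-type operator $\T$ on compactly supported smooth sections, and let $\T_{\max}=\T_{\min}^*$. By ellipticity,
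\[
H^1_c\subset\dom\T_{\min}\subset\dom\T_{\max}\subset H^1_{\mathrm{loc}}.
\]
A \emph{realization} of $\T$ is an odd self-adjoint extension; we denote it by the same letter. An invariant realization always exists: use the minimal domain on even sections and the maximal domain on odd sections. If $M$ is complete, the realization is unique.

The following variant of the argument of Baaj and Julg \cite{BJ} is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:compare}
Let $\T_0,\T_1$ be self-adjoint operators on Hilbert spaces $H_0,H_1$. Let $a\colon H_0\to H_1$ be bounded, with $a(\dom\T_0)\subset\dom\T_1$. Suppose that, for real $\tau$ with $|\tau|\ge1$, the operator $(\T_1a-a\T_0)(\T_0+\ii\tau)^{-1}$ is compact and has norm $O(|\tau|^{-1/2})$. Then $F(\T_1)a\sim aF(\T_0)$.
\end{lemma}

\begin{proposition}\label{prop:local}
Let $U\subset M$ be an invariant open set. Let $\T_0$ be a realization of a Dirac-type operator on $E_0\to U$, and let $\T_1$ be a self-adjoint extension of a symmetric first-order differential operator on $E_1\to M$. Let $\alpha\colon E_0\to E_1|_U$ be a smooth compactly supported bundle map and let $\epsilon=\pm1$. If $\T_1\alpha-\epsilon\alpha\T_0$ is an orbital operator, then for all $h\in C_c^\infty(G)$,
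\[
F(\T_1)\,\alpha\CC_h\sim\epsilon\,\alpha\CC_h\,F(\T_0),\qquad \alpha\CC_h(\T_0+\ii)^{-1}\sim0.
\]
\end{proposition}

\begin{proof}
The operator $a=\alpha\CC_h$ maps $\dom\T_0\subset H^1_{\mathrm{loc}}$ into $H^1_c\subset\dom\T_1$. As a differential operator $\T_0$ commutes with $\CC_h$, so
\[
b:=\T_1a-\epsilon a\T_0=(\LL_\Xi+\Theta)\CC_h,
\]
where $\Xi,\Theta$ may be taken compactly supported in $U$. By \eqref{eq:conv}, $b$ is bounded. Since $h$ has compact support, there is $\chi\in C_c^\infty(U)$ with $a=a\chi$ and $b=b\chi$. The operator $\chi(\epsilon\T_0+\ii\tau)^{-1}$ is compact by the Rellich lemma, and its norm is $O(|\tau|^{-1})$. Now apply Lemma \ref{lem:compare} to $\epsilon\T_0$ and $\T_1$.
\end{proof}

\begin{corollary}\label{cor:class}
Let $\D$ be a realization of a Dirac-type operator on $E$. The pair $(L^2(M,E),F(\D))$ defines a class
\[
[\D_{M,\Gamma}]\in\KK(G\ltimes\Cl_\Gamma(M),\bC),
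\]
the \emph{transverse Dirac class}, which depends only on the Clifford module $E$. Its restriction to an invariant open set $U$ is $[\D_{U,\Gamma}]$.
\end{corollary}

\begin{proof}
The elements $\alpha\CC_h$, with $\alpha$ a homogeneous compactly supported orbital section, span a dense subspace of $G\ltimes\Cl_\Gamma(M)$. Lemma \ref{lem:orbital} and Proposition \ref{prop:local} therefore give the axioms of a cycle. Let $\D_U$ be any realization of any Dirac-type operator on $E|_U$. The same two results give $F(\D)a\sim F(\D_U)a$ for $a\in G\ltimes\Cl_\Gamma(U)$. This algebra acts by zero on $L^2(M\setminus U,E)$, which proves the last statement. The case $U=M$ gives independence of the choices.
\end{proof}

\section{Tamed Dirac operators and KK-product}\label{sec:2}

Fix a proper $G$-manifold $Y$ and a smooth equivariant map $p\colon M\to Y$. For $Q\subset Y$ write $M_Q=p^{-1}(Q)$. If $Q$ is compact, then $M_Q$ meets every closed cocompact subset of $M$ in a compact set, because the action on $Y$ is proper. The algebra $A=G\ltimes C_0(Y)$ acts on the $L^2$-sections of any equivariant Hermitian bundle over $M$ by
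\[
(as)(m)=\int_Ga(g,p(m))\,(g\cdot s)(m)\,dg,\qquad a\in C_c(G\times Y).
\]
This action commutes with bounded invariant bundle endomorphisms. We measure $dp$ and $\g$-valued sections using invariant metrics on the bundles $TY$ and $Y\times\g$.

\subsection{Orbital potentials and tamed operators}

\begin{definition}
An \emph{orbital potential} over $Y$ is an invariant, odd, self-adjoint orbital section $\Phi$ of $\End(W)\hot\Cliff(TM)$, such that $|\Phi|\le1$ and $p$ is proper on $Z=\supp(1-\Phi^2)$.
\end{definition}

An orbital potential acts on the Hilbert module $\mathcal W=C_0(M,W)\hot_{C_0(M)}\Cl_\Gamma(M)$. For $\phi\in C_c^\infty(Y)$, the orbital section $(p^*\phi)(1-\Phi^2)$ has compact support, so it is a compact operator on $\mathcal W$. We obtain a class
\[
[\Phi]=[(\mathcal W,\Phi)]\in\KK^G(C_0(Y),\Cl_\Gamma(M)).
\]
Sections of $\End(W)$ give Callias potentials. The choice $W=\bC$, $\Phi=\ii\cc(\bm\nu)$, with $\nu\colon M\to\g$ equivariant and $\bm\nu=\rho(\nu)$, gives Braverman's perturbation. For compact $G$ and $Y$ a point, $[\Phi]$ is then the class $[\nu]$ of \cite{LRS}. Sums of the two kinds appear in \cite[Proposition 3.3]{HS2}, where the Fredholm property is proved for compact groups.

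Let $\T$ be a Dirac-type operator on $W\hot E$. By Lemma \ref{lem:orbital} we may write
\begin{equation}\label{eq:decomp}
\tfrac12[\T,\Phi]=\LL_\Xi+\Theta
\end{equation}
with $\Xi$ and $\Theta$ invariant. Let $\lambda(m)$ be the lowest eigenvalue of $\frac12(\Theta+\Theta^*)(m)$, and put
\[
V=\max(1,\lambda).
\]
These are continuous invariant functions. By an \emph{exhaustion} we mean an invariant, locally Lipschitz function $r\colon M\to[0,\infty)$ with cocompact sublevel sets. Smooth exhaustions exist, by an invariant partition of unity.

\begin{definition}\label{def:tamed}
The operator $\T$ is \emph{tamed} by $\Phi$ if there are a decomposition \eqref{eq:decomp} and an exhaustion $r$ such that, for every compact $Q\subset Y$:
\begin{enumerate}[label=(\alph*)]
\item $\lambda/(1+|\Xi|+|dp|^2)$ tends to $+\infty$ at infinity in $M_Q$;
\item $|dr|^2/V$ is essentially bounded on $M_Q$.
\end{enumerate}
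\end{definition}

\begin{proposition}\label{prop:exist}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M$ is complete, there is an exhaustion satisfying \textup{(b)}.
\item Let $\D_W$ be a Dirac-type operator on $W\hot E$. There is a continuous invariant function $f_0$ such that $\D_W+f\Phi$ is tamed by $\Phi$ for every smooth invariant $f\ge f_0$.
\item Let $G$ be compact, $M$ complete, $Y$ a point and $\Phi=\ii\cc(\bm\nu)$. Let $\D$ be the Dirac operator of an invariant Clifford connection. If $f$ satisfies \eqref{eq:admissible}, then $\D+f\Phi$ is tamed by $\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Over the $k$-th component of $M/G$, let $r$ be $k$ plus the distance to a chosen orbit. This is an exhaustion by completeness, and $|dr|\le1$.

(ii) Write $\frac12[\D_W,\Phi]=\LL_\Xi+\Theta_0$. For $\D_W+f\Phi$ we then have $\Theta=f\Phi^2+\Theta_0$, so $\lambda\ge f-|\Theta_0|$ outside $Z$. Choose a smooth exhaustion $r$ and put
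\[
f_0=|\Theta_0|+r\,(1+|\Xi|+|dp|^2)+|dr|^2.
\]
Both conditions follow, since $Z\cap M_Q$ is compact and $r$ is proper on $M_Q$.

(iii) By definition of the moment, $\nabla_{\bm\nu}=\LL_\nu+\pair{\mu^E}{\nu}$. In a local orthonormal frame,
\[
\tfrac12[\D+f\Phi,\Phi]=-\ii\LL_\nu+f|\bm\nu|^2-\ii\pair{\mu^E}{\nu}+\tfrac{\ii}{2}\textstyle\sum_j\cc(e_j)\cc(\nabla_{e_j}\bm\nu).
\]
Thus (a) holds as soon as $f/(1+|\nabla\bm\nu|+|\nu|+|\pair{\mu^E}{\nu}|)\to+\infty$, and this follows from \eqref{eq:admissible}.
\end{proof}

\begin{remark}
One cannot in general arrange that $dp$ is bounded. Let $G=Y=\bR$, with $G$ translating the variable $x$ in the hyperbolic plane $(\bR^2,\,e^{-2t}dx^2+dt^2)$. Every equivariant $p$ has $|dp|\ge e^t$, and $[\T,a]$ is then unbounded for typical $a\in C_c^\infty(G\times Y)$.
\end{remark}

\subsection{Elementary kernels, and a key lemma}
We first construct a substitute for matrix coefficients. Let $y\in Y$ have stabilizer $K$, a compact group. By the slice theorem \cite{Palais}, $y$ has an invariant neighbourhood isomorphic to $G\times_KS$, where $S$ is a finite-dimensional representation of $K$. Choose a coordinate ball $B\subset G/K$ around $eK$ and a smooth section $\gamma\colon B\to G$. The map $(x,z)\mapsto\gamma(x)z$ identifies $B\times S$ with an open neighbourhood $O$ of $y$. Let $(y^i)$ be the coordinates on $O$ formed by the coordinates $(x^i)$ of $B$ and linear coordinates on $S$.

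\begin{definition}
An \emph{elementary kernel} over $O$ is a finite sum of functions
\begin{equation}\label{eq:elementary}
a(g,x,z)=b(x,z)\,h(\gamma(x)^{-1}g),
\end{equation}
where $b\in C_c^\infty(B\times S)$ is $K$-finite for the action on $S$, and $h\in C_c^\infty(G)$ is $K$-finite for left translation.
\end{definition}

\begin{lemma}\label{lem:elementary}
The elementary kernels, over all such charts, span a dense subspace of $A$. If $a$ is elementary, then so is $\partial_ia=\partial a/\partial y^i$, and for $s\in H^1_{\mathrm{loc}}$,
\begin{equation}\label{eq:leibniz}
\T as=a\T s+\textstyle\sum_i\cc(p^*dy^i)\,(\partial_ia)s.
\end{equation}
\end{lemma}

\begin{proof}
The map $(g,x,z)\mapsto(\gamma(x)^{-1}g,x,z)$ is a diffeomorphism of $G\times O$. Hence every element of $C_c(G\times O)$ is a uniform limit, with supports in a fixed compact set, of sums of products \eqref{eq:elementary} with arbitrary smooth $b$ and $h$. By the Peter--Weyl theorem for $K$, these $b$ and $h$ are limits of $K$-finite functions in the same sense. A partition of unity on $Y$ gives density.

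The coordinate derivatives of $b$ are $K$-finite. An $x$-derivative of $h(\gamma(x)^{-1}g)$ is a combination of the functions $(\beta^Rh)(\gamma(x)^{-1}g)$ with coefficients in $C^\infty(B)$. Each $\beta^Rh$ is $K$-finite because $\g$ is finite-dimensional. So $\partial_ia$ is elementary. Formula \eqref{eq:leibniz} follows from the Leibniz rule and the invariance of $\T$.
\end{proof}

\begin{keylemma}
Let $\T$ be tamed by $\Phi$, and let $a$ be an elementary kernel. Then $a$ maps $\dom\T_{\max}$ into $\dom\T_{\min}$. There is a constant $C$ such that, for all $s\in\dom\T_{\max}$,
\begin{align}
\|V^{1/2}as\|^2&\le C\|s\|\big(\|s\|+\|\T s\|\big),\label{eq:key1}\\
\re\pair{\T as}{\Phi as}&\ge-C\|s\|^2.\label{eq:key2}
\end{align}
\end{keylemma}

\begin{proof}
Let $a$ be supported in $G\times Q$, with $Q\subset O$ compact. Constants may depend on $a$, but not on $s$. Choose a basis $(\beta_j)$ of $\g$ whose first $q$ vectors span the Lie algebra $\mathfrak k$ of $K$. On $M_O$ we regard $x$ as a function through $p$, and we write
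\[
L_j=\LL_{\Ad_{\gamma(x)}\beta_j},\qquad \LL_\Xi=\textstyle\sum_j\Xi_jL_j.
\]
On $M_Q$ we have $|\Xi_j|\le C|\Xi|$. In the first three steps $s$ is smooth and compactly supported, and $u=as$. The operator $\LL_\beta a$ has kernel $\rho(\beta)a-\beta^Ra\in C_c^\infty(G\times Y)$, so
\begin{equation}\label{eq:Lj}
\|u\|+\|L_ju\|\le C\|s\|\qquad\text{for all }j.
\end{equation}

\emph{Step 1: the directions of the stabilizer.} We claim that there is a constant $C_1$ such that, for every positive continuous $G$-invariant function $w$,
\begin{equation}\label{eq:weighted}
\|wL_ju\|\le C_1\|wu\|\qquad(j\le q).
\end{equation}
The equivariant map $p^{-1}(G\times_KS)\to G/K$ is a submersion, so $N=p^{-1}(S)$ is a $K$-invariant submanifold. Translation by $\gamma(x)$ identifies $M_O$ with $B\times N$, and identifies $W\hot E$ isometrically with the pullback of its restriction to $N$. The Riemannian measure becomes the product of a $G$-invariant measure on $G/K$ and a $K$-invariant measure on $N$.

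Let $K$ act on sections over $B\times N$ through the second factor only. This action is unitary and commutes with $w$. Its generators are $L_1,\dots,L_q$. For a kernel \eqref{eq:elementary}, left invariance of the Haar measure gives
\[
u(x,n)=b(x,p(n))\,(\CC_hs)(n).
\]
The right-hand side depends $K$-equivariantly on $b\otimes h$. So $u$, and with it $wu$, lies in a finite sum of isotypic components that depends only on $a$. The generators are bounded on this sum, which proves \eqref{eq:weighted}.

\emph{Step 2: the other directions.} Taking the commutator of \eqref{eq:decomp} with the function $x^i$ gives
\[
\textstyle\sum_j(L_jx^i)\,\Xi_j=\tfrac12[\cc(p^*dx^i),\Phi].
\]
The stabilizer of $x\in G/K$ has Lie algebra $\Ad_{\gamma(x)}\mathfrak k$. Hence $L_jx^i=0$ for $j\le q$, and $(L_jx^i)_{i,\,j>q}$ is an invertible square matrix that depends only on $x$. Since $|\Phi|\le1$, condition (a) gives
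\begin{equation}\label{eq:horizontal}
|\Xi_j|\le C|dp|\le C'V^{1/2}\quad\text{on }M_Q\qquad(j>q).
\end{equation}

\emph{Step 3: a lower bound for the form.} Integration by parts gives
\[
\re\pair{\T u}{\Phi u}=\re\pair{\Theta u}{u}+\textstyle\sum_j\re\pair{\Xi_jL_ju}{u}.
\]
By (a), $\lambda$ is bounded below on $M_Q$. The first term is therefore at least $\|V^{1/2}u\|^2-C\|u\|^2$.

Choose $\varepsilon>0$ with $qC_1\varepsilon\le\frac14$. By (a), there is $C_\varepsilon>0$ such that $|\Xi_j|\le\varepsilon V+C_\varepsilon$ on $M_Q$. Apply \eqref{eq:weighted} with $w=(\varepsilon V+C_\varepsilon)^{1/2}$:
\[
\sum_{j\le q}|\pair{\Xi_jL_ju}{u}|\le\sum_{j\le q}\|wL_ju\|\,\|wu\|\le\tfrac14\|V^{1/2}u\|^2+C\|u\|^2.
\]
By \eqref{eq:Lj} and \eqref{eq:horizontal},
\[
\sum_{j>q}|\pair{\Xi_jL_ju}{u}|\le C\|s\|\,\|V^{1/2}u\|\le\tfrac14\|V^{1/2}u\|^2+C^2\|s\|^2.
\]
Altogether,
\begin{equation}\label{eq:form}
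\re\pair{\T as}{\Phi as}\ge\tfrac12\|V^{1/2}as\|^2-C\|s\|^2.
\end{equation}
The operator $a$ is continuous on $H^1_c$, so \eqref{eq:form} extends to all $s\in H^1_c$.

\emph{Step 4: the maximal domain.} Let $s\in\dom\T_{\max}$. The invariant functions
\[
\chi_k=\max\big(0,\min(1,2-r/k)\big)
\]
have cocompact support and increase to $1$. By (b), $|d\chi_k|\le Ck^{-1}V^{1/2}$ on $M_Q$. Choose $\phi\in C_c^\infty(Y,[0,1])$ equal to $1$ on $\{g^{-1}y:(g,y)\in\supp a\}$. Then
\[
u_k:=\chi_k\,as=a\big((p^*\phi)\chi_ks\big),
\]
and $(p^*\phi)\chi_ks$ lies in $H^1_c$ and has $L^2$-norm at most $\|s\|$. So \eqref{eq:form} yields
\begin{equation}\label{eq:formk}
\re\pair{\T u_k}{\Phi u_k}\ge\tfrac12\|V^{1/2}u_k\|^2-C\|s\|^2.
\end{equation}
On the other hand, by \eqref{eq:leibniz},
\begin{equation}\label{eq:Tuk}
\T u_k=\chi_k\,a\T s+\chi_k\textstyle\sum_i\cc(p^*dy^i)(\partial_ia)s+\cc(d\chi_k)\,as.
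\end{equation}
Both $|p^*dy^i|$ and $|d\chi_k|$ are at most $CV^{1/2}$ on $M_Q$. Moving this weight onto $u_k$, we get
\[
|\pair{\T u_k}{\Phi u_k}|\le C\|s\|\,\|\T s\|+C\|s\|\,\|V^{1/2}u_k\|.
\]
Together with \eqref{eq:formk}, this bounds $\|V^{1/2}u_k\|^2$ by $C\|s\|(\|s\|+\|\T s\|)$, uniformly in $k$. Monotone convergence gives \eqref{eq:key1}.

Estimate \eqref{eq:key1} also applies to the elementary kernels $\partial_ia$. Thus $V^{1/2}as$ and $V^{1/2}(\partial_ia)s$ are square integrable, and the right-hand side of \eqref{eq:Tuk} converges in $L^2$. Since $u_k\in H^1_c$ and $u_k\to as$, we conclude that $as\in\dom\T_{\min}$. Passing to the limit in \eqref{eq:formk} gives \eqref{eq:key2}.
\end{proof}

\subsection{The K-homology class of a tamed operator}

\begin{theorem}\label{thm:cycle}
Let $\T$ be a realization of an operator tamed by $\Phi$. Then $(L^2(M,W\hot E),F(\T))$ defines a class
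\[
[\T]\in\KK(G\ltimes C_0(Y),\bC).
\]
Every elementary kernel satisfies the hypotheses of Lemma \ref{lem:compare} with $\T_0=\T_1=\T$. If $G$ is compact and $Y$ is a point, then $\T_{\min}=\T_{\max}$.
\end{theorem}

\begin{proof}
Put $R_\tau=(\T+\ii\tau)^{-1}$ for $|\tau|\ge1$, so that $\|R_\tau\|\le|\tau|^{-1}$ and $\|\T R_\tau\|\le1$. Let $a$ be elementary and supported in $G\times Q$, with $Q\subset O$ compact. By \eqref{eq:key1},
\[
\|V^{1/2}aR_\tau\|=O(|\tau|^{-1/2}).
\]
Let $\zeta$ be a continuous bundle endomorphism over $M_Q$ such that $|\zeta|V^{-1/2}$ vanishes at infinity. Then $\zeta aR_\tau$ has norm $O(|\tau|^{-1/2})$, and we claim that it is compact. For $\chi\in C_c^\infty(M)$ write
\[
\zeta aR_\tau=\chi\zeta aR_\tau+(1-\chi)\zeta V^{-1/2}\cdot V^{1/2}aR_\tau.
\]
The first term is compact by the Rellich lemma, since $\chi a=\chi a\chi'$ for some $\chi'\in C_c^\infty(M)$. The second term has arbitrarily small norm for suitable $\chi$. This proves the claim.

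By (a) we may take $\zeta=1$. Hence $aR_1$ and $a(1-F(\T)^2)$ are compact. We may also take $\zeta=\cc(p^*dy^i)$, with $\partial_ia$ in place of $a$. By \eqref{eq:leibniz}, $[\T,a]R_\tau$ is then compact, of norm $O(|\tau|^{-1/2})$. The Key Lemma shows that $a$ preserves $\dom\T$, so Lemma \ref{lem:compare} gives $[F(\T),a]\sim0$. Both compactness statements extend to all of $A$ by density.

If $G$ is compact and $Y$ is a point, the isotypic projections are elementary kernels. They commute with $\T_{\max}$ and map its domain into $\dom\T_{\min}$. Their sum converges strongly to the identity, so $\T_{\max}=\T_{\min}$.
\end{proof}

\subsection{KK-product factorization}
We use the following criterion; see also \cite[Section 18.4]{Bl}.

\begin{theorem}[Connes--Skandalis \cite{CS}]\label{thm:CS}
Let $A$ and $A'$ be separable graded $C^*$-algebras. Let $(\mathcal E_1,F_1)$ be a cycle for $\KK(A,A')$ and $(H_2,F_2)$ a cycle for $\KK(A',\bC)$. For $\xi\in\mathcal E_1$ let $T_\xi\colon H_2\to\mathcal E_1\hot_{A'}H_2$ be the map $s\mapsto\xi\hot s$. Suppose that $(\mathcal E_1\hot_{A'}H_2,F)$ is a cycle for $\KK(A,\bC)$, that $F$ and $F_2$ are self-adjoint, and that:
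\begin{enumerate}[label=\textup{(\roman*)}]
\item $FT_\xi\sim(-1)^{\deg\xi}\,T_\xi F_2$ for all homogeneous $\xi\in\mathcal E_1$;
\item $a^*[F_1\hot1,F]a\ge0$ modulo compact operators, for all $a\in A$.
\end{enumerate}
Then this cycle represents the Kasparov product of the two given cycles.
\end{theorem}

The next lemma converts \eqref{eq:key2} into condition (ii). It is in the spirit of \cite{Kuc,KvS,vdD}, but it allows unbounded commutators $[\T,a]$ and does not ask that $\Phi$ preserve $\dom\T$. The proof is in Appendix \ref{app:B}.

\begin{lemma}\label{lem:positive}
Let a $C^*$-algebra $A$ act on a Hilbert space. Let $\T$ be a self-adjoint operator such that $F(\T)a\sim aF(\T)$ and $(1+\T^2)^{-1/2}a\sim0$ for all $a\in A$. Let $\Phi$ be a bounded self-adjoint operator commuting with $A$. Suppose that $A$ is the closed span of elements $a$ that satisfy the hypotheses of Lemma \ref{lem:compare} with $\T_0=\T_1=\T$, together with an estimate
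\[
\re\pair{\T as}{\Phi as}\ge-C_a\|s\|^2\qquad(s\in\dom\T).
\]
Then $a^*\big(F(\T)\Phi+\Phi F(\T)\big)a\ge0$ modulo compact operators, for all $a\in A$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let a Lie group $G$ act properly and isometrically on a Riemannian manifold $M$, not necessarily complete. Let $p\colon M\to Y$ be a smooth equivariant map to a proper $G$-manifold, let $\D$ be a Dirac-type operator on $E$, and let $\Phi$ be an orbital potential over $Y$. If a Dirac-type operator $\T$ on $W\hot E$ is tamed by $\Phi$, then for every realization of $\T$,
\[
[\T]=j^G[\Phi]\hot_{G\ltimes\Cl_\Gamma(M)}[\D_{M,\Gamma}]\in\KK(G\ltimes C_0(Y),\bC).
\]
In particular, this holds for $\T=\D_W+f\Phi$ and every smooth invariant $f\ge f_0$.
\end{theorem}

\begin{proof}
The class $j^G[\Phi]$ is represented on the completion $G\ltimes\mathcal W$ of $C_c(G,\mathcal W)$, with $\Phi$ acting pointwise. The map $\xi\hot s\mapsto\int_G\xi(g)\cdot(g\cdot s)\,dg$ gives the usual identification
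\[
(G\ltimes\mathcal W)\hot_{G\ltimes\Cl_\Gamma(M)}L^2(M,E)\simeq\mathcal W\hot_{\Cl_\Gamma(M)}L^2(M,E)=L^2(M,W\hot E).
\]
It respects the actions of $A$ and carries $\Phi\hot1$ to $\Phi$. By Theorem \ref{thm:cycle}, $F(\T)$ defines a cycle on this space. It remains to check the two conditions of Theorem \ref{thm:CS}.

For (i), by density it suffices to take $\xi(g)=h(g)\,w\hot\alpha$. Here $h\in C_c^\infty(G)$, $w\in C_c^\infty(M,W)$ is homogeneous, and $\alpha$ is a homogeneous compactly supported orbital section of $\Cliff(TM)$. Then $T_\xi=\alpha'\CC_h$, where $\alpha'$ is the bundle map $e\mapsto w\hot\cc(\alpha)e$. The operator $\T\alpha'-(-1)^{\deg\xi}\alpha'\D$ has the same principal symbol as $(-1)^{\deg w}\,w\hot[\D,\cc(\alpha)]$. It is therefore orbital by Lemma \ref{lem:orbital}, and Proposition \ref{prop:local} gives (i).

For (ii), apply Lemma \ref{lem:positive} to the elementary kernels. Its hypotheses are Lemma \ref{lem:elementary}, Theorem \ref{thm:cycle} and \eqref{eq:key2}.

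The last statement follows from Proposition \ref{prop:exist}(ii).
\end{proof}

By Proposition \ref{prop:exist}(iii), Theorem \ref{thm:main} contains \cite[Theorem 2.5]{LRS}.

\begin{remark}\label{rem:HS}
Let $G$ be almost connected with maximal compact subgroup $K$, let $M$ be complete, and let $Y=G/K$. Let $\psi\colon M\to\g$ be equivariant, and suppose that $\rho(\psi)$ has cocompact zero set. The index of Hochs and Song is the class of $\D-\ii f\cc(\rho(\psi))$ in $\KK(G\ltimes C_0(G/K),\bC)$. It is independent of the function $f$, which is subject to an admissibility condition and may be taken as large as one likes \cite[Theorem 3.12 and Proposition 3.13]{HS1}. Rescale $-\psi$ by a positive invariant function to a map $\nu$ with $|\bm\nu|\le1$, with equality outside a cocompact set. Theorem \ref{thm:main} shows that their index equals $j^G[\ii\cc(\bm\nu)]\hot[\D_{M,\Gamma}]$.
\end{remark}

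\subsection{Sharpness of the taming condition}
Let $G=S^1$ rotate $M=\bR\times S^1$, with the complete metric $dt^2+\ell(t)^2d\theta^2$. Let $Y$ be a point and $E=\bC\oplus\bC$. For $\bm\nu=\ell^{-1}\partial_\theta$ and a smooth real function $f(t)$, the potential $\Phi=\ii\cc(\bm\nu)$ and the deformed spin Dirac operator are
\[
\Phi=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\T=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\Big(\partial_t+\frac{\ell'}{2\ell}\Big)+\big(f-\ii\ell^{-1}\partial_\theta\big)\Phi .
\]
We have $\frac12[\T,\Phi]=f-\ii\ell^{-1}\partial_\theta$. So $\T$ is tamed exactly when $f/(1+\ell^{-1})\to+\infty$ at both ends. Equivalently, each function $v_n=f+n/\ell$, $n\in\bZ$, tends to $+\infty$ at both ends.

\begin{proposition}\label{prop:sharp}
Suppose that every $v_n$ tends to $+\infty$ as $t\to-\infty$, and has a limit in $[-\infty,+\infty]$ as $t\to+\infty$. Then $F(\T)$ defines a cycle representing $j^G[\Phi]\hot[\D_{M,\Gamma}]$ if and only if $\T$ is tamed by $\Phi$.
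\end{proposition}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}. For necessity, note that the product is zero, because $\Phi^2=1$. After conjugation by $\ell^{1/2}$, the operators $\T^\pm$ act on the $n$-th Fourier mode as $\pm\partial_t+v_n$ on $L^2(\bR)$. If $\T$ is not tamed, some $v_n$ has a limit other than $+\infty$ as $t\to+\infty$.

If the limit is finite, the translates of a bump function towards $+\infty$ are bounded in the graph norm. The resolvent on this mode is then not compact, so $F(\T)$ does not define a cycle. If the limit is $-\infty$, then $\exp(\int_0^tv_n)$ is square integrable and $\exp(-\int_0^tv_n)$ is not. The index on this mode is then $-1$.
\end{proof}

For example, take $\ell=e^{-t}$ and $f=(k+\frac12)e^t$ for large $t$, with $k$ a positive integer. The ratio in Definition \ref{def:tamed}(a) tends to $k+\frac12$ on this end, and the factorization fails. So no finite lower bound can replace the infinite limit in (a). In the other direction, $\ell=1$ and $f=t^2(2+\sin e^t)$ give a tamed operator that violates \eqref{eq:admissible}.

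\section{Applications}\label{sec:3}

In this section $\T$ is tamed by an orbital potential $\Phi$ over $Y$, and $Z=\supp(1-\Phi^2)$.

\subsection{Localization and excision}
Choose smooth invariant functions $\kappa,\kappa'\colon M\to[0,1]$ such that $\kappa^4+\kappa'^2=1$, $\kappa=1$ on $Z$, and $p$ is proper on $\supp\kappa$. This is possible because the map $M/G\to Y/G$ is proper on $Z/G$, and hence on a closed neighbourhood of $Z/G$. The support of $\kappa$ can be taken inside any invariant neighbourhood of $Z$. The following representative is modelled on Kasparov's formula for the product \cite[Proposition 18.10.1]{Bl}.

\begin{proposition}\label{prop:P}
The class $[\T]$ is represented by $P=\kappa'\Phi+\kappa F(\T)\kappa$.
\end{proposition}

\begin{proof}
Write $F=F(\T)$. Let $\mathcal B$ be the closed span of the operators $\alpha\CC_h$, with $\alpha$ a compactly supported orbital section of $\End(W)\hot\Cliff(TM)$. By Proposition \ref{prop:local}, $F$ graded commutes with $\mathcal B$ modulo compact operators. The space $\mathcal B$ is stable under multiplication by $\kappa$, $\kappa'$ and $\Phi$. For $a\in A$ it contains $\kappa a$ and $(1-\kappa')a$. Hence
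\[
Pa\sim\kappa'\Phi a+\kappa^2aF\sim aP .
\]
Since $\kappa'^2\Phi^2=\kappa'^2$, we also get
\[
P^2a\sim\kappa'^2a+\kappa'\kappa^2\Phi aF-\kappa'\kappa^2\Phi aF+\kappa^4aF^2\sim a .
\]
So $P$ defines a cycle. Writing $P=\Phi-(1-\kappa')\Phi+\kappa F\kappa$ and using $[F,a]\sim0$, we find
\[
a^*[F,P]a\sim a^*[F,\Phi]a+2a^*\kappa^2a .
\]
This is positive modulo compact operators, by the proof of Theorem \ref{thm:main}. Two cycles related in this way are operator homotopic \cite[Proposition 17.2.7]{Bl}.
\end{proof}

\begin{corollary}[Excision]
Let $U$ be an invariant open neighbourhood of $Z$, with the restricted metric. If $\T_U$ is a Dirac-type operator on $(W\hot E)|_U$ tamed by $\Phi|_U$, then $[\T_U]=[\T]$.
\end{corollary}

\begin{proof}
Take $\supp\kappa\subset U$. Then $P$ is diagonal for the decomposition $L^2(M)=L^2(U)\oplus L^2(M\setminus U)$. On the second summand it is the involution $\Phi$, which gives a degenerate cycle. On the first, Proposition \ref{prop:local} gives $\kappa F(\T)\kappa a\sim\kappa F(\T_U)\kappa a$ for all $a\in A$. Now apply Proposition \ref{prop:P} on $U$.
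\end{proof}

The metric on $U$ does not have to be completed. By Proposition \ref{prop:exist}(ii), it suffices to enlarge $f$.

\subsection{Cobordism invariance of the index}
Suppose that $M$ is the boundary of a Riemannian manifold $\ti M$ with a proper isometric action of $G$. Let $\ti E$ be an ungraded equivariant Clifford module bundle on $\ti M$. Assume that the metric, the action and $\ti E$ are of product form on a collar $[0,1)\times M$. Let $E=\ti E|_M$, graded by the eigenvalues of Clifford multiplication by the inward unit normal.

\begin{theorem}\label{thm:cobordism}
Suppose that $p$ extends to a smooth equivariant map $\ti M\to Y$, and that $(W,\Phi)$ extends to an orbital potential $(\ti W,\ti\Phi)$ over $Y$ on $\ti M$. Then $[\T]=0$.
\end{theorem}

\begin{proof}
Given Theorem \ref{thm:main}, we can follow \cite{BDT} and \cite[Section 3.2 and Appendix C]{LRS}. Let $M'$ be the interior of $\ti M$. The extension
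\[
0\to G\ltimes\Cl_\Gamma(M')\to G\ltimes\Cl_\Gamma(\ti M)\xrightarrow{\ \varrho\ }G\ltimes\Cl_\Gamma(M)\to0
\]
has a completely positive splitting, given by a cutoff function in the collar variable. Let $\partial$ be its boundary map in K-homology.

The bundle $\ti E\otimes\bC^2$ is a graded Clifford module with an additional odd involution that anticommutes with Clifford multiplication. Proposition \ref{prop:local} also applies to products of this involution with orbital sections. The proof of Corollary \ref{cor:class} therefore gives an odd class $x\in\Kth^1(G\ltimes\Cl_\Gamma(M'))$, compatible with restriction to open sets.

On $(0,1)\times M$ we may compute $x$ using the tensor sum of a self-adjoint Dirac operator on $(0,1)$ and a realization of $\D$. Both are unbounded cycles, by the proof of Proposition \ref{prop:local}. Their tensor sum represents the exterior product \cite{BJ}. Exterior product with the Dirac class of the interval inverts, up to sign, the boundary map of the cone extension. By naturality, $\partial x=\pm[\D_{M,\Gamma}]$, and exactness gives $\varrho^*[\D_{M,\Gamma}]=0$. Since $j^G[\Phi]=\varrho_*j^G[\ti\Phi]$, we obtain
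\[
[\T]=j^G[\ti\Phi]\hot_{G\ltimes\Cl_\Gamma(\ti M)}\varrho^*[\D_{M,\Gamma}]=0.\qedhere
\]
\end{proof}

By Remark \ref{rem:HS}, the Hochs--Song index is cobordism invariant without the assumption on the slice made in \cite[Section 3.3]{HS2}.

\section{Tamed operators and transversally elliptic operators}\label{sec:4}

Let a compact Lie group $K$ act on a manifold $N$, and let $T_K^*N$ be the set of covectors that annihilate the orbits. An invariant, odd, self-adjoint symbol on $T^*N$ is \emph{transversally elliptic} if its restriction to $T_K^*N$ is invertible outside a compact set. Atiyah \cite{At} assigns to it an index in $R^{-\infty}(K)=\KK(C^*(K),\bC)$, which depends only on its class in $\Kth_K^0(T_K^*N)$. We use two properties of this index.
\begin{enumerate}[label=(A\arabic*)]
\item Let an invariant transversally elliptic pseudodifferential operator of order zero be the sum of a bundle map that is unitary outside a compact set and an operator with compactly supported kernel. Its Fredholm indices on the isotypic components give the index of its symbol \cite[Lecture 3]{At}.
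\item Let $i$ be the zero section of a real equivariant vector bundle over a closed manifold. The map $i_!$, given by the product with the fibrewise Bott symbol, preserves the index \cite[Theorem 4.3]{At}.
\end{enumerate}

\subsection{An index theorem for non-compact groups}
Let $K\subset G$ be a compact subgroup, let $Y=G/K$, and put $N=p^{-1}(eK)$, so that $M=G\times_KN$. Green's imprimitivity theorem \cite{Green} gives an isomorphism
\begin{equation}\label{eq:green}
R^{-\infty}(K)\simeq\KK(G\ltimes C_0(G/K),\bC).
\end{equation}
It sends a cycle $(H,F)$, with $F$ invariant under $K$, to the induced cycle $(\Ind H,\Ind F)$; see also \cite[Proposition 3.11]{HS2}.

Choose a $K$-invariant decomposition $\g=\mathfrak k\oplus\mathfrak p$. Then $TM|_N=TN\oplus\rho(\mathfrak p)$. For $\xi\in T^*N$, let $\ti\xi\in T^*M$ be the extension of $\xi$ that vanishes on $\rho(\mathfrak p)$. Define
\[
\sigma_\Phi(n,\xi)=\ii\cc(\ti\xi)+\Phi(n).
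\]
If $\xi\in T^*_KN$, then $\ti\xi$ is orthogonal to the $G$-orbit, so $\cc(\ti\xi)$ anticommutes with $\Phi$. Hence $\sigma_\Phi^2=|\ti\xi|^2+\Phi^2$ on $T_K^*N$. As $Z\cap N$ is compact, $\sigma_\Phi$ is transversally elliptic.

\begin{theorem}\label{thm:index}
If $\T$ is tamed by $\Phi$, then $[\T]$ corresponds to $\ind(\sigma_\Phi)$ under \eqref{eq:green}.
\end{theorem}

For $G=K$, $\Phi=\ii\cc(\bm\nu)$ and admissible $f$, this is Braverman's theorem \cite[Theorem 5.5]{Br02}. In the setting of Remark \ref{rem:HS}, it is a topological counterpart of the analytic induction formula \cite[Theorem 3.2]{HS2}.

\begin{proof}
Write the Riemannian measure as the product of an invariant measure on $G/K$ and a $K$-invariant measure on $N$. Then $L^2(M,W\hot E)=\Ind L^2(N,W\hot E)$. Choose a $K$-invariant, odd, symmetric first-order operator $\T_N$ on $N$ with principal symbol $\ii\cc(\ti\xi)$. It is elliptic. Choose a $K$-invariant odd self-adjoint extension of it, as in Section \ref{sec:1}. Then $\T'=\Ind\T_N$ is a self-adjoint extension of an invariant differential operator along the fibres of $p$, and $F(\T')=\Ind F(\T_N)$.

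At points of $N$, the principal symbols of $\T$ and $\T'$ agree on the annihilator of the subbundle $\rho(\mathfrak p)\simeq N\times\mathfrak p$. By invariance, $\T-\T'$ is an orbital operator. Proposition \ref{prop:local}, which does not require $\T_1$ to be elliptic, gives
\[
F(\T')b\sim bF(\T)\sim F(\T)b\qquad(b\in G\ltimes C_0(M)).
\]
Take $b=\kappa a$ with $a\in A$. By Proposition \ref{prop:P}, $[\T]$ is represented by
\[
\kappa'\Phi+\kappa F(\T')\kappa=\Ind P_N,\qquad P_N=\kappa'\Phi|_N+\kappa F(\T_N)\kappa .
\]

The function $\kappa|_N$ has compact support. On a small coordinate ball, $\T_N$ agrees with a symmetric elliptic operator $\T''$ on a torus, and $F(\T'')$ is a classical pseudodifferential operator \cite{Seeley}. Lemma \ref{lem:compare} gives $F(\T_N)\chi\sim\chi F(\T'')$ for smooth $\chi$ compactly supported in the ball. Use a partition of unity and average over $K$. It follows that $P_N$ is a compact perturbation of an operator as in (A1), whose symbol class is represented by
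\[
\kappa'\Phi+\kappa^2(1+|\ti\xi|^2)^{-1/2}\,\ii\cc(\ti\xi).
\]
On $T_K^*N$ the two summands anticommute. The linear homotopy from this symbol to $\sigma_\Phi$ is therefore invertible there outside the compact set $\{\xi=0,\ \kappa=1\}$. Property (A1) completes the proof.
\end{proof}

\subsection{Transversally elliptic indices as $L^2$-indices}
Matrix-valued potentials allow us to reverse Braverman's theorem. The construction below is an operator analogue of the use of the Liouville form in the cohomological index formula of Paradan and Vergne \cite{PV}. Compare also Kasparov's formula in terms of the Dolbeault class \cite[Theorem 8.18]{Ka16}.

Let $G$ be compact, let $Y$ be a point, and let $X$ be a closed Riemannian $G$-manifold. Let $\sigma$ be a smooth transversally elliptic symbol on $X$. We regard it as an endomorphism of a graded bundle $W$ on $M=T^*X$ pulled back from $X$. The Levi-Civita connection splits a tangent vector at $(x,\xi)\in M$ into horizontal and vertical parts, $\eta=(\eta_1,\eta_2)\in T_xX\oplus T_xX$, and this defines a metric on $M$. Let $E$ be the pullback of $\wedge TX\otimes\bC$, with Clifford action
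\[
\ii\cc(\eta_1,\eta_2)=-(\ext+\inte)(\eta_1)+\ii(\ext-\inte)(\eta_2).
\]
Let $\vartheta=(\xi,0)$ be the vector field dual to the Liouville form. Using an invariant inner product on $\g$, define $\nu\colon M\to\g$ by $(\nu,\beta)=-(\vartheta,\rho(\beta))$. Then $(\vartheta,\bm\nu)=-|\nu|^2$, so $\bm\nu$ and $\nu$ both vanish exactly on $T_G^*X$. The orbital section
\[
\Phi_0=\sigma\hot1+1\hot\ii\cc(\bm\nu)
\]
has square $\sigma^2+|\bm\nu|^2$. By transversal ellipticity it is invertible outside a compact set, although neither summand need be. Choose a smooth invariant $\chi\colon M\to[0,1]$ that vanishes near this set and equals $1$ outside a larger compact set. Then $\Phi=\chi\,\Phi_0(\sigma^2+|\bm\nu|^2)^{-1/2}$ is an orbital potential. Let $\D_W$ be any Dirac-type operator on $W\hot E$.

\begin{theorem}
For every smooth invariant $f\ge f_0$, each irreducible representation of $G$ has finite multiplicity in the $L^2$-kernel of $\T=\D_W+f\Phi$ on $T^*X$, and
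\[
\ind(\sigma)=[\ker_{L^2}\T^+]-[\ker_{L^2}\T^-]\in R^{-\infty}(G).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:cycle}, $\T$ is essentially self-adjoint and has compact resolvent on each isotypic component. So the multiplicities are finite, and the right-hand side is $[\T]$. By Theorem \ref{thm:index}, this is the index of the symbol $\ii\cc(\eta)+\Phi$ on $T_G^*M$. A linear homotopy replaces $\Phi$ by $\Phi_0$. We then use three successive homotopies, with $t\in[0,1]$:
\begin{align*}
&\sigma(x,\xi)\hot1+1\hot\ii\cc\big(\eta+(1-t)\bm\nu-t\vartheta\big),\\
&\sigma\big(x,(1-t)\xi+t\eta_1\big)\hot1+1\hot\ii\cc(\eta_1-\xi,\eta_2),\\
&\sigma(x,\eta_1)\hot1+1\hot\ii\cc\big((1-t)\eta_1-\xi,\eta_2\big).
\end{align*}
Each of these symbols is singular only where $\sigma$ is singular and the argument of $\cc$ vanishes. Let $\Sigma\subset T_G^*X$ be the compact set where $\sigma$ is singular, and let $\eta\in T_G^*M$ be a singular point.

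In the first homotopy, pairing the argument of $\cc$ with $\bm\nu$ gives $(1-t)|\bm\nu|^2+t|\nu|^2=0$. Hence $(x,\xi)\in\Sigma$ and $\eta=t\vartheta$. In the other two we have $\eta_2=0$, so the condition $\eta\in T^*_GM$ says that $\eta_1\in T_G^*X$. Hence $(x,\eta_1)\in\Sigma$, and $\xi$ equals $\eta_1$ or $(1-t)\eta_1$ respectively. In all cases the singular points stay in a fixed compact set.

The final symbol is the product of $\sigma(x,\eta_1)$ with the Bott symbol $\ext(\xi+\ii\eta_2)+\ext(\xi+\ii\eta_2)^*$. It represents $i_!\sigma$ for the zero section $i\colon X\to T^*X$, and (A2) completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:compare}}\label{app:A}

For a self-adjoint operator $\T$ with $R_\tau=(\T+\ii\tau)^{-1}$, the spectral theorem gives the strongly convergent integrals
\begin{equation}\label{eq:integral}
F(\T)=\frac1\pi\int_0^\infty(R_\tau+R_{-\tau})\,dt,\qquad(1+\T^2)^{-1/2}=\frac2\pi\int_0^\infty R_\tau^*R_\tau\,dt,
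\end{equation}
where $\tau=\sqrt{1+t^2}$. Put $b=\T_1a-a\T_0$. Then
\[
(\T_1+\ii\tau)^{-1}a-a(\T_0+\ii\tau)^{-1}=-(\T_1+\ii\tau)^{-1}\,b\,(\T_0+\ii\tau)^{-1}.
\]
This operator is compact and norm continuous in $\tau$, and its norm is $O(|\tau|^{-3/2})$. By \eqref{eq:integral}, $F(\T_1)a-aF(\T_0)$ is a norm convergent integral of compact operators. \qed

\section{Proof of Lemma \ref{lem:positive}}\label{app:B}

Put $X=F(\T)\Phi+\Phi F(\T)$, and $\Lambda(u)=2\re\pair{\T u}{\Phi u}$ for $u\in\dom\T$. We have $\T R_\tau v=v-\ii\tau R_\tau v$, and $\pair{u}{\Phi u}$ is real. Hence $\Lambda(R_\tau v)=2\re\pair{v}{\Phi R_\tau v}$, and \eqref{eq:integral} gives
\begin{equation}\label{eq:X}
\pair{Xv}{v}=\frac1\pi\int_0^\infty\big(\Lambda(R_\tau v)+\Lambda(R_{-\tau}v)\big)\,dt .
\end{equation}

Let $a$ be one of the given spanning elements, and put
\[
S_\tau=aR_\tau-R_\tau a=R_\tau(\T a-a\T)R_\tau .
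\]
The operators $S_\tau$ and $\T S_\tau$ are compact, and they are norm continuous in $\tau$ by the resolvent identity. Their norms are $O(|\tau|^{-3/2})$ and $O(|\tau|^{-1/2})$ respectively. For any vector $s$,
\[
\Lambda(aR_\tau s)-\Lambda(R_\tau as)=2\re\pair{\T S_\tau s}{\Phi aR_\tau s}+2\re\pair{\T R_\tau as}{\Phi S_\tau s}.
\]
The right-hand side has the form $\pair{J_\tau s}{s}$, where $J_\tau$ is compact, self-adjoint, norm continuous in $\tau$, and of norm $O(|\tau|^{-3/2})$. By hypothesis, $\Lambda(aR_\tau s)\ge-2C_a\|R_\tau s\|^2$. Taking $v=as$ in \eqref{eq:X} and using \eqref{eq:integral}, we obtain
\[
a^*Xa\ge-2C_a(1+\T^2)^{-1/2}-J,\qquad J=\frac1\pi\int_0^\infty(J_\tau+J_{-\tau})\,dt,
\]
and $J$ is compact. Multiply on both sides by an element $e$ of a positive approximate unit of $A$. The right-hand side becomes compact, and $ae\to a$ in norm. Hence $a^*Xa\ge0$ in the Calkin algebra.

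It remains to pass from the spanning elements to all of $A$. We work in the Calkin algebra, where $X$ commutes with $A$. Write $X=X_+-X_-$ for its decomposition into positive and negative parts; these also commute with $A$. For a spanning element $a$,
\[
0\le X_-\,a^*Xa\,X_-=-a^*X_-^3a ,
\]
so $X_-a=0$. This condition is linear and closed in $a$, and so it holds throughout $A$. Therefore $a^*Xa=a^*X_+a\ge0$ for every $a\in A$. \qed

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem{BJ} S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math. 296 (1983), 875--878.

\bibitem{BDT} P.~Baum, R.~G. Douglas and M.~E. Taylor, \emph{Cycles and relative cycles in analytic K-homology}, J. Differential Geom. 30 (1989), 761--804.

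\bibitem{Bl} B.~Blackadar, \emph{K-theory for operator algebras}, second edition, Cambridge University Press, 1998.

\bibitem{Br02} M.~Braverman, \emph{Index theorem for equivariant Dirac operators on noncompact manifolds}, K-Theory 27 (2002), 61--101.

\bibitem{Br15} M.~Braverman, \emph{The index theory on non-compact manifolds with proper group action}, J. Geom. Phys. 98 (2015); arXiv:1403.7587.

\bibitem{Bunke} U.~Bunke, \emph{A K-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. 303 (1995), 241--279.

\bibitem{CS} A.~Connes and G.~Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

\bibitem{vdD} K.~van den Dungen, \emph{Localisations of half-closed modules and the unbounded Kasparov product}, arXiv:2006.10616.

\bibitem{Green} P.~Green, \emph{The local structure of twisted covariance algebras}, Acta Math. 140 (1978), 191--250.

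\bibitem{HM} P.~Hochs and V.~Mathai, \emph{Geometric quantization and families of inner products}, Adv. Math. 282 (2015), 362--426.

\bibitem{HS1} P.~Hochs and Y.~Song, \emph{An equivariant index for proper actions I}, J. Funct. Anal. 272 (2017); arXiv:1512.07575.

\bibitem{HS2} P.~Hochs and Y.~Song, \emph{An equivariant index for proper actions II: properties and applications}, J. Noncommut. Geom. 12 (2018); arXiv:1602.02836.

\bibitem{KvS} J.~Kaad and W.~D. van Suijlekom, \emph{On a theorem of Kucerovsky for half-closed chains}, J. Operator Theory 82 (2019), 115--145.

\bibitem{Ka16} G.~Kasparov, \emph{Elliptic and transversally elliptic index theory from the viewpoint of KK-theory}, J. Noncommut. Geom. 10 (2016), 1303--1378.

\bibitem{Ka22} G.~Kasparov, \emph{K-theory and index theory on manifolds with a proper Lie group action}, arXiv:2210.02332.

\bibitem{Kuc} D.~Kucerovsky, \emph{The KK-product of unbounded modules}, K-Theory 11 (1997), 17--34.

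\bibitem{KucCallias} D.~Kucerovsky, \emph{A short proof of an index theorem}, Proc. Amer. Math. Soc. 129 (2001), 3729--3736.

\bibitem{LM} M.~Lesch and B.~Mesland, \emph{Sums of regular selfadjoint operators in Hilbert-$C^*$-modules}, arXiv:1803.08295.

\bibitem{LRS} Y.~Loizides, R.~Rodsphon and Y.~Song, \emph{A KK-theoretic perspective on deformed Dirac operators}, Adv. Math. 380 (2021); arXiv:1907.06150.

\bibitem{Palais} R.~S. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. of Math. 73 (1961), 295--323.

\bibitem{PV} P.-E. Paradan and M.~Vergne, \emph{Index of transversally elliptic operators}, Ast\'erisque 328 (2009); arXiv:0804.1225.

\bibitem{Seeley} R.~T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10, Amer. Math. Soc., 1967, 288--307.

\end{thebibliography}

\end{document}
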